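\documentclass[hyper]{JHEP}
\usepackage{amsmath,amssymb}

\title{Stability and Formation of the Tachyon Kink for D-Branes at Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the non-relativistic theories obtained in arXiv:0905.1483 from Euclidean D-brane actions. We allow an arbitrary metric, NS-NS two-form and dilaton, and we keep the world-volume gauge field. We prove that the tachyon kink is an exact truncation of the unstable theory to the stable one. We prove that it is non-linearly stable in imaginary time, with constants independent of $\alpha'$ and of the tachyon potential. For a Gaussian potential we show that it forms spontaneously from smooth data as $\alpha'\to0$.}

\def\bA{\mathbf{A}}
\def\mF{\mathcal{F}}
\def\mA{\mathcal{A}}
\def\mT{\mathcal{T}}
\def\mD{\mathcal{D}}
\def\mH{\mathcal{H}}
\def\mS{\mathcal{S}}
\def\mZ{\mathcal{Z}}
\def\mX{\mathcal{X}}
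\def\bV{\mathbb{V}}
\def\bG{\mathbb{G}}
\def\bB{\mathbb{B}}
\def\bU{\mathbb{U}}
\def\R{\mathbb{R}}
\def\uj{\mathbf{j}}
\def\se{\mathsf{e}}
\def\tn{\tilde\nabla}

\begin{document}

\section{Introduction}\label{first}

Ho\v{r}ava's construction \cite{Horava} assigns to a Euclidean action in $p$ dimensions a $p+1$ dimensional theory with anisotropic scaling, whose potential is the square of the variation of that action. Kluso\v{n} applied it to the Nambu-Goto action \cite{K1} and then to the Dirac-Born-Infeld (DBI) actions of stable and unstable D-branes \cite{K2}. The main physical conclusion of \cite{K2} is a descent relation: the tachyon kink of the unstable theory is the stable theory in one dimension less. This was supported in flat space by inserting an ansatz into the action. The equations of motion of a moving kink were left aside.

For relativistic branes the kink is known to reproduce the equations of the lower dimensional brane, in flat space \cite{Sen} and in curved backgrounds \cite{K3}.\footnote{See \cite{K4} for Newton-Cartan backgrounds, and \cite{EKL} for the tachyon as an extra coordinate. The formation of planar kinks in real time was studied numerically and in approximations in \cite{Cline}.} These results concern configurations that already have the form of a kink. They do not say whether other configurations follow the lower dimensional brane.

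In this paper we answer that question for the theories of \cite{K2}. Their constraints select the gradient flow of the DBI action in imaginary time. In a general NS-NS background, with all bosonic world-volume fields present, we obtain the following results.
\begin{enumerate}
\item The kink solves the full equations of the unstable theory exactly when it solves those of the stable theory.
\item A trajectory that starts near a curved kink follows the stable brane for as long as the latter is smooth and embedded. Its energy, action and Ramond-Ramond couplings are close to those of the stable brane. The constants depend neither on $\alpha'$ nor on the tachyon potential. The estimate also holds off shell, with an error fixed by the Euclidean action.
\item For a Gaussian potential and $\alpha'\to0$, the kink forms on the zero set of the initial tachyon in a time of order $\alpha'\log(1/\alpha')$.
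\end{enumerate}

Our method combines two known ideas. The first is the description of D-branes by pure spinors and generalized calibrations \cite{Koerber,KM}. The second is the relative entropy, which compares a flow with a smooth solution through a time dependent calibration. It has been used for curves \cite{JS,BD}, for hypersurfaces \cite{FHLS} and for the Allen-Cahn equation \cite{FLS}. A related dissipation identity for mean curvature flow in any codimension appears in \cite{MR}. The DBI flow itself is discussed in \cite{Leigh,BS}, and its short time existence for a space-filling brane is proved in \cite{KY}. To our knowledge a relative entropy estimate has not been given for this flow, with or without a tachyon.

The paper is organized as follows. In section (\ref{second}) we define the theories, and in section (\ref{third}) we solve their constraints. Section (\ref{fourth}) treats the exact kink. In section (\ref{fifth}) we rewrite the brane as a spinor, which allows us to prove the stability estimate in section (\ref{sixth}). Section (\ref{seventh}) applies the estimate to tachyon condensation, and section (\ref{eighth}) deals with singularities of the flow. We summarize in section (\ref{ninth}).

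\section{Stable and Unstable D-branes at Criticality}\label{second}

Let $M$ be a closed manifold with Riemannian metric $g$, dilaton $\Phi$, two-form $b$ and $H=db$. Put $\ell^2=2\pi\alpha'$ and $y=\ell T$. An unstable brane is an immersion $X=(Y,y)$ of a closed oriented $p$-manifold $\Sigma$ into $\hat M=M\times\R$, together with a gauge field $A$. The metric of $\hat M$ is $h=g+dy^2$, and the Euclidean action is
\begin{eqnarray}\label{W}
&&W=\int_\Sigma d\mu\ ,\qquad d\mu=\rho\sqrt{\det\bA}\,d^px\ ,\qquad \rho=\tau e^{-\Phi}V(T)\ ,\nonumber\\
&&\bA=G+\mF\ ,\qquad G=X^*h\ ,\qquad \mF=\ell^2dA+Y^*b\ .
\end{eqnarray}
Our sign of $b$ is opposite to that of \cite{K2}. We write $\bA^{-1}=\gamma+\theta$, with $\gamma$ symmetric and $\theta$ antisymmetric. The potential $V$ is smooth, positive, even and non-increasing in $|T|$, and we assume that
\begin{equation}
\mT=\tau\ell\int V\,dT\ ,\qquad \langle T^2\rangle=\frac{\int T^2V\,dT}{\int V\,dT}
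\end{equation}
are finite. A stable brane is an immersion $\bar Y$ of a closed oriented $(p-1)$-manifold $\Gamma$ into $M$, with flux $\bar\mF$ and weight $\bar\rho=\mT e^{-\Phi}$. Bars always refer to it. The formulas of this section and the next hold for both branes.

We describe a variation by the pair $w=(v,a)$, where
\begin{equation}\label{var}
v=\delta X\ ,\qquad a=\ell^2\delta A+X^*\iota_vb\ ,\qquad \delta\mF=da+X^*\iota_vH\ .
\end{equation}
A reparameterization corresponds to $w_\xi=(X_*\xi,\iota_\xi\mF)$. We identify variations that differ by some $w_\xi$ and define
\begin{equation}\label{norm}
|w|^2=\min_\xi\left(|v-X_*\xi|_h^2+|a-\iota_\xi\mF|_G^2\right)\ ,\qquad \|w\|^2=\int|w|^2d\mu\ .
\end{equation}
When $v$ is normal to the brane, the minimum equals $|v|^2+\gamma^{ij}a_ia_j$. Let $(\ ,\ )$ be the inner product of $\|\ \|$, and define the gradient $\bG$ by $\delta W(w)=(\bG,w)$. The velocity $\bV$ of a moving brane is (\ref{var}) with $\delta X=\partial_tX$ and $\delta A=\partial_tA-dA_t$. With a lapse $N(t)$, the action is
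\begin{equation}\label{S}
S=\frac14\int dt\left(\frac1N\|\bV\|^2-N\|\bG\|^2\right)\ .
\end{equation}
The minimizing $\xi$ in $\|\bV\|^2$ is the shift vector. The action is invariant under foliation preserving diffeomorphisms and under time dependent gauge transformations.

For $b=0$, (\ref{S}) is the Legendre transform of the Hamiltonian in section 2 of \cite{K2}, in units of time with $\kappa^2\ell^2=2$. It corrects the Lagrangian printed there in two places. First, that Hamiltonian contains $\Pi^iG_{ij}\Pi^j$, so its Legendre transform contains $G^{-1}$, as in (\ref{norm}), and not $\gamma$. Second, the term $\iota_vb$ in (\ref{var}) is required for invariance under $b\to b+d\Lambda$.

Let us compute $\bG$. With $\nabla$ the Levi-Civita connection of $G$ and $h$,
\begin{equation}\label{dW}
\delta W(w)=\int d\mu\Big[v\cdot\partial\log\rho+\gamma^{ij}h(\partial_iX,\nabla_jv)+\theta^{ji}\nabla_ia_j+\tfrac12\theta^{ji}H(v,\partial_iX,\partial_jX)\Big]\ .
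\end{equation}
We integrate by parts and use $G\theta=-\mF\gamma$, which follows from $(G\pm\mF)(\gamma\pm\theta)=1$. Put $m=d\mu/d\mathrm{vol}_G$. The terms in which the derivative falls on $m\gamma^{ij}$ combine into $w_\xi$ with $\xi^j=m^{-1}\nabla_i(m\gamma^{ij})$, and can be dropped. Hence $-\bG=(v,a)$ with
\begin{equation}\label{grad}
v=\gamma^{ij}\nabla_i\partial_jX+\tfrac12\theta^{ij}H(\,\cdot\,,\partial_iX,\partial_jX)^\sharp-\mathrm{grad}\log\rho\ ,\qquad a_k=\gamma^{ij}\nabla_i\mF_{jk}\ .
\end{equation}

\section{Constraints and gradient flow}\label{third}

The equation of motion of the lapse is $N^{-2}\|\bV\|^2+\|\bG\|^2=0$. Its real solutions are static. In \cite{K2} it is replaced by the complex constraints $Q=-i\Pi+\frac12\delta W\approx0$, where the momentum $\Pi$ is dual to $\bV/2N$. We set $N=1$ and substitute $t\to-it$. Then $Q$ is dual to $\frac12(\bV+\bG)$, and the constraints become
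\begin{equation}\label{flow}
\bV=-\bG\ .
\end{equation}
Thus the non-static trajectories of the constrained theory are gradient flows in imaginary time.

For an arbitrary smooth path on $[0,t_*]$ we have $\dot W=(\bG,\bV)$. Its Euclidean action is therefore
\begin{eqnarray}\label{SE}
S_E&=&\frac14\int_0^{t_*}\left(\|\bV\|^2+\|\bG\|^2\right)dt=\frac12\big[W(0)-W(t_*)\big]+\frac14\mD\ ,\nonumber\\
\mD&=&\int_0^{t_*}\|\bV+\bG\|^2dt\ .
\end{eqnarray}
The excess action $\mD$ vanishes precisely on solutions of (\ref{flow}). Since $(\bG,\bV)\le\frac14\|\bV+\bG\|^2$, we also have
\begin{equation}\label{Wb}
W(t)\le W(0)+\tfrac14\mD\ .
\end{equation}

\section{Tachyon kink in general background}\label{fourth}

In this section only, $\Sigma=\Gamma\times\R$ is not compact. We use $y$ as the coordinate on $\R$ and consider
\begin{equation}\label{kink}
X=(\bar Y(t,\sigma),y)\ ,\qquad A=\bar A(t,\sigma)\ ,\qquad A_t=\bar A_t(t,\sigma)\ .
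\end{equation}
This is the ansatz of \cite{Sen,K2} in adapted coordinates. We show that {\it (\ref{kink}) solves all the equations of motion of $S$ if and only if the barred fields solve those of $\bar S$}. This holds in real and in imaginary time, with the lapse dynamical or fixed.

On (\ref{kink}) we have $\bA=\bar\bA\oplus1$. Every term of (\ref{grad}) reduces to its barred version, except for $-(\partial_y\log V)\partial_y$. That term is a reparameterization, because $\iota_{\partial_y}\mF=0$. Hence $\bG=\bar\bG$ and $\bV=\bar\bV$. Integration over $y$ gives $S=\bar S$ for every $N(t)$, so the lapse equations agree.

Now take a compactly supported variation of the other fields. A reparameterization sets $\delta y=0$. We write the potential term as
\begin{equation}
-\|\bG\|^2=\min_w\left(\|w\|^2-2\,\delta W(w)\right)\ .
\end{equation}
In the first variation $w$ may be held at its stationary value $\bar\bG$, which is independent of $y$ and has no $y$ components. By (\ref{dW}) the Lagrangian then takes the form $V(T)L$. Here $L$ depends on the fields and their first derivatives, and not explicitly on $y$.

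The density $L$ is invariant under reflection of $y$ on the world-volume and in the target. It is therefore even under the simultaneous change of sign of $\partial_yY$, of $\iota_{\partial_y}\mF$ and of the component $a_y$ of the velocity. These quantities vanish on (\ref{kink}), so their variations drop out at first order.

What remains is $\delta S=\delta\bar S$, where the right side is evaluated on the average of the variation over $y$ with weight $V/\int Vdy$. Every variation of the stable brane is such an average. This proves the claim.

\section{Branes as spinors}\label{fifth}

Following \cite{KM}, we attach to each point of the brane the polyvector $j$ defined by
\begin{equation}
\langle j,\alpha\rangle\,d^px=\left[X^*\alpha\wedge e^{\mF}\right]_p
\end{equation}
for all polyforms $\alpha$. We identify polyvectors with polyforms through the metric, and put $\uj=j/|j|$. A generalized vector $w=(v,\eta)\in T\hat M\oplus T^*\hat M$ defines the variation $(v,X^*\eta)$. It acts on forms by $w\cdot\alpha=\iota_v\alpha+\eta\wedge\alpha$, and on $j$ by the transpose $w\cdot j=v\wedge j+\iota_\eta j$.

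If the variation is $w_\xi$, then $X^*(w\cdot\alpha)\wedge e^\mF=\iota_\xi(X^*\alpha\wedge e^\mF)$ has no part of degree $p$. So $w\cdot j$ depends only on the class of the variation. We claim that
\begin{equation}\label{spin}
|j|=\sqrt{\det\bA}\ ,\qquad |w\cdot\uj|=|w|\ .
\end{equation}

To see this, choose coordinates that are orthonormal at the given point, with $\mF=\sum_kf_k\,e^{2k-1}\wedge e^{2k}$. Then $j=\prod_k(e_{2k-1}\wedge e_{2k}+f_k)$, times $e_p$ if $p$ is odd. Hence $|j|^2=\prod_k(1+f_k^2)=\det\bA$.

For the second identity we may take $v$ normal and $\eta$ tangent. Split $\eta=\sum_k\eta_k$ along the two-planes, counting $e_p$ as a block with $f_k=0$ if $p$ is odd. The polyvectors $v\wedge\uj$ and $\iota_{\eta_k}\uj$ are mutually orthogonal. Their squared norms are $|v|^2$ and $|\eta_k|^2/(1+f_k^2)$, which add up to $|v|^2+\gamma^{ij}\eta_i\eta_j$.

Finally, let $d_H=d+H\wedge$. From (\ref{var}) and Cartan's formula,
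\begin{equation}
\delta\left(X^*\alpha\wedge e^\mF\right)=X^*(w\cdot d_H\alpha)\wedge e^\mF+d\left[X^*(w\cdot\alpha)\wedge e^\mF\right]\ .
\end{equation}
Along any path we therefore have
\begin{equation}\label{trans}
\frac{d}{dt}\int\langle j,\alpha\rangle\,d^px=\int\left(\langle j,\partial_t\alpha\rangle+\langle\bV\cdot j,d_H\alpha\rangle\right)d^px\ .
\end{equation}
The same identities hold for the stable brane.

\section{Stability of the tachyon kink}\label{sixth}

Fix a smooth solution $(\bar Y_t,\bar\mF_t)$, $0\le t\le t_*$, of the stable flow $\bar\bV=-\bar\bG$. We assume that each $\bar Y_t$ is an embedding, with image $\Gamma_t$. In this section $C$ and $c$ are positive constants that depend only on this solution and on $g,b,\Phi$. They do not depend on $V$, $\ell$, $\tau$, $\Sigma$ or the unstable path.

We extend two objects from $\Gamma_t$ to $M$, smoothly in $t$. The velocity $\bar\bV$ extends to a generalized vector field $\bB=(v_\bB,\eta_\bB)$. The unit spinor $\bar\uj$ extends by normal parallel transport to a tube of radius $d_0$. We multiply it by $\chi(\mathsf{d}^2/d_0^2)$ and call the resulting polyform $\omega$. Here $\mathsf{d}$ is the distance to $\Gamma_t$, and $\chi$ is smooth and non-increasing, with $\chi(s)=1-s$ for $s\le\frac12$ and $\chi(s)=0$ for $s\ge1$.

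Put $\Omega=\omega\wedge dy$. For any unstable brane we define the relative energy
\begin{equation}\label{E}
E=W-\int\langle j,\rho\,\Omega\rangle\,d^px=\int\se\,d\mu\ ,\qquad \se=1-\langle\uj,\Omega\rangle\ .
\end{equation}
Its density obeys
\begin{equation}\label{coer}
\se=\tfrac12(1-|\Omega|^2)+\tfrac12|\uj-\Omega|^2\ge\tfrac14\min(\mathsf{d}^2/d_0^2,1)+\tfrac12|\uj-\Omega|^2\ .
\end{equation}
So $E$ controls the distance from $\Gamma_t$, and also the deviation of the tangent plane and of the flux from those of the kink.

We also compare the Ramond-Ramond couplings \cite{BCR} of the two branes to a polyform $\alpha$ on $M$,
\begin{equation}
J_t(\alpha)=\tau\int_\Sigma V\,Y^*\alpha\wedge dy\wedge e^\mF\ ,\qquad \bar J_t(\alpha)=\mT\int_\Gamma\bar Y^*\alpha\wedge e^{\bar\mF}\ .
\end{equation}
We denote by $\|\ \|_*$ the norm dual to $\|\alpha\|_{C^1}$. Our main result is the following.

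\medskip\noindent{\bf Stability estimate.} {\it Suppose that a smooth path of the unstable brane on $[0,t_*]$ satisfies, for some $\Delta\le1$,
\begin{equation}\label{hyp}
E(0)+\mD\le\mT\Delta^2\ ,\qquad \|J_0-\bar J_0\|_*\le\mT\Delta\ .
\end{equation}
Then for all $t\le t_*$}
\begin{eqnarray}
E(t)+\int_0^t\|\bV-\bB\|^2dt'&\le&C\mT\Delta^2\ ,\label{main1}\\
\|J_t-\bar J_t\|_*+|W(t)-\bar W(t)|+|S_E-\bar S_E|&\le&C\mT\Delta\ .\label{main2}
\end{eqnarray}

The proof rests on two pointwise bounds. Let $\mS$ be the bundle over $M$ of unit polyvectors of $TM\oplus\R\partial_y$. It is compact, and $\se$ is a smooth function on $[0,t_*]\times\mS$ that does not involve $y$ or $V$. It vanishes exactly on
\begin{equation}
\mZ_t=\{(x,\bar\uj\wedge\partial_y):\ x\in\Gamma_t\}\ ,
\end{equation}
and (\ref{coer}) gives $\se\ge c\,\mathrm{dist}(\,\cdot\,,\mZ_t)^2$.

\medskip\noindent{\it First bound.} Let $\phi_t$ be the flow of $v_\bB$, and put
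\begin{equation}
\beta_t=\int_0^t\phi_s^*\left(d\eta_\bB+\iota_{v_\bB}H\right)ds\ .
\end{equation}
Motion with velocity $\bB$ takes $(Y,y,\mF)$ to $(\phi_t\circ Y,\,y,\,\mF+Y^*\beta_t)$. It acts on $j$ by the transpose of the invertible linear map $\alpha\mapsto e^{\beta_t}\wedge\phi_t^*\alpha$. This defines a flow on triples $(t,x,j)$ with $j\neq0$, whose generator we call $\mX$.

The density of $E$ is $\tau V(T)f$, where $f=e^{-\Phi}(|j|-\langle j,\Omega\rangle)\ge0$. The motion leaves $T$ unchanged. Hence a brane with velocity $\bB$ has
\begin{equation}\label{r}
\dot E=\int r\,d\mu\ ,\qquad r=e^\Phi(\mX f)(t,x,\uj)\ ,
\end{equation}
and $r$ is a smooth function on $[0,t_*]\times\mS$ that does not involve $V$.

The stable solution itself moves with velocity $\bB$. So the flow of $\mX$ preserves the zero set of $f$, which is the cone over $\mZ_t$. The composition of $f$ with this flow is non-negative and vanishes on that cone, for every value of the flow parameter. Its first derivatives in $(x,j)$ therefore vanish there as well. Differentiating in the flow parameter, we find that $r$ and its first derivatives vanish on $\mZ_t$. By Taylor's theorem and compactness,
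\begin{equation}\label{b1}
|r|\le C\se\ .
\end{equation}

\medskip\noindent{\it Second bound.} Since $dV\wedge dy=0$, the form
\begin{equation}
\Theta=\rho^{-1}d_H(\rho\,\Omega)=\vartheta\wedge dy\ ,\qquad \vartheta=e^\Phi d_H(e^{-\Phi}\omega)\ ,
\end{equation}
does not involve $V$ either. Define a variation $Z$ by the pointwise condition $\langle Z,w\rangle=\langle w\cdot\uj,\Theta\rangle$. By (\ref{spin}),
\begin{equation}
\langle\bB+Z,w\rangle=K(w)\ ,\qquad K(w)=\langle w\cdot\uj,\ \bB\cdot\uj+\Theta\rangle\ .
\end{equation}
The covector $K$ is a smooth function on $[0,t_*]\times\mS$. We show that it vanishes on $\mZ_t$.

The functional $\bar W-\int\langle\bar j,\bar\rho\,\omega\rangle\,d^{p-1}\sigma$ is non-negative on all stable configurations, and it vanishes on the given one. Its first variation is therefore zero. By (\ref{trans}) this means that $\langle\bar\bG,w\rangle=\langle w\cdot\bar\uj,\vartheta\rangle$ on $\Gamma_t$. Since $\bB=-\bar\bG$ there, $K(w)=0$ on $\mZ_t$ for $w\in TM\oplus T^*M$.

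Two directions remain. For $w=(\partial_y,0)$ we have $w\cdot\uj=0$. For $w=(0,dy)$ we have $w\cdot\uj=\pm\bar\uj$, which is orthogonal to every polyvector containing $\partial_y$. Thus $K=0$ on $\mZ_t$, and so $|K|^2\le C\se$. Every variation has a representative in $T\hat M\oplus T^*\hat M$ of length $|w|$. Hence
\begin{equation}\label{b2}
|\bB+Z|^2\le C\se\ .
\end{equation}

\medskip\noindent{\it The energy inequality.} Put $\bU=\bV-\bB$. By (\ref{E}) and (\ref{trans}), $\dot E$ is affine in the velocity, with linear part $(\bG-Z,\,\cdot\,)$. Together with (\ref{r}) this gives
\begin{equation}
\dot E=\int r\,d\mu+(\bG-Z,\bU)=\int r\,d\mu-\|\bU\|^2-(\bB+Z,\bU)+(\bV+\bG,\bU)\ .
\end{equation}
We use $|(\bB+Z,\bU)|\le\frac14\|\bU\|^2+\|\bB+Z\|^2$ and the bounds (\ref{b1}), (\ref{b2}) to obtain
\begin{equation}\label{key}
\dot E+\tfrac34\|\bU\|^2\le CE+(\bV+\bG,\bU)\ .
\end{equation}
The last term is at most $\frac14\|\bU\|^2+\|\bV+\bG\|^2$. Gronwall's lemma now gives (\ref{main1}).

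\medskip\noindent{\it The currents.} By the definitions,
\begin{equation}\label{WJ}
W=E+J_t(e^{-\Phi}\omega)\ ,\qquad \bar W=\bar J_t(e^{-\Phi}\omega)\ .
\end{equation}
With (\ref{hyp}) and (\ref{Wb}) this shows that $W(t)\le C\mT$. Given $t_1$ and $\alpha$, define $\alpha_t$ by
\begin{equation}
e^{\beta_t}\wedge\phi_t^*\alpha_t=e^{\beta_{t_1}}\wedge\phi_{t_1}^*\alpha\ .
\end{equation}
Then $\|\alpha_t\|_{C^1}\le C\|\alpha\|_{C^1}$. The coupling to $\alpha_t$ is constant for any brane that moves with velocity $\bB$. In particular $\bar J_t(\alpha_t)$ is constant. For the unstable path, (\ref{trans}) and (\ref{spin}) give
\begin{equation}
\left|\frac{d}{dt}J_t(\alpha_t)\right|=\left|\int\langle\bU\cdot\uj,\ e^\Phi d_H\alpha_t\wedge dy\rangle\,d\mu\right|\le C\|\alpha\|_{C^1}W^{1/2}\|\bU\|\ .
\end{equation}
Integrating and using (\ref{main1}), we find $\|J_{t_1}-\bar J_{t_1}\|_*\le C\mT\Delta$. The bound on $W-\bar W$ follows from (\ref{WJ}), and the bound on the action from (\ref{SE}). This completes the proof.

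\medskip
If the factor $dy$ is omitted from $\Omega$, the same proof compares two branes of equal dimension in one target. It then gives the stability of any smooth embedded solution of the DBI flow. This applies also to the target $\hat M$ with weight $\rho$, because $\omega$ and $\bB$ can be given compact support.

\section{Tachyon condensation}\label{seventh}

We now show that (\ref{hyp}) holds in two situations. Fix smooth data $(Y_0,\mF_0,T_0)$ on $\Sigma$, where $Y_0$ is an immersion into $M$. We assume that $0$ is a regular value of $T_0$ and that $Y_0$ embeds the non-empty set $\Gamma=T_0^{-1}(0)$. We orient $\Gamma$ so that $(\Gamma,\nabla T_0)$ is positive.

The stable brane starts from the restriction of $(Y_0,\mF_0)$ to $\Gamma$. We let $t_*$ be any time up to which it stays smooth and embedded. Constants may now depend on the data as well.

\medskip\noindent{\bf Steep profiles.} {\it Let $(Y,\mF,u)$ lie within a small distance $\zeta$ of $(Y_0,\mF_0,T_0)$ in $C^2\times C^1\times C^2$. Put $T=\lambda u$ and assume that
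\begin{equation}
\varepsilon^2\equiv\frac{1}{\ell^2\lambda^2}+\frac{\langle T^2\rangle}{\lambda^2}\le1\ .
\end{equation}
Then this configuration satisfies}
\begin{equation}\label{steep}
E(0)\le C\mT(\varepsilon+\zeta)^2\ ,\qquad \|J_0-\bar J_0\|_*\le C\mT(\varepsilon+\zeta)\ .
\end{equation}

To prove this, we split $j=j_0+\ell\lambda\,j_1\wedge\partial_y$. Here $j_0$ is the spinor of $(Y,\mF)$ in $M$, and $\langle j_1,\alpha\rangle\,d^px=[Y^*\alpha\wedge du\wedge e^\mF]_p$. The two terms of $j$ are orthogonal.

In a collar $|u|\le z_0$ we use coordinates $(\sigma,z=u)$. There $j_1$ is the spinor of the level set of $u$, and $|j_1|\ge c$. The pair $(Y,j_1/|j_1|)$ lies within $C(|z|+\zeta)$ of $(\bar Y_0,\bar\uj)$. Consequently
\begin{equation}
|j|-\ell\lambda|j_1|\le\frac{C}{\ell\lambda}\ ,\qquad |j_1|-\langle j_1,\omega\rangle\le C(|z|+\zeta)^2\ .
\end{equation}
The collar thus contributes to $E(0)$ at most
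\begin{equation}
C\tau\ell\lambda\int dz\,V(\lambda z)\left[(\ell\lambda)^{-2}+z^2+\zeta^2\right]=C\mT(\varepsilon^2+\zeta^2)\ .
\end{equation}
Outside the collar $|j|\le C\ell\lambda$. Since $V$ is monotone, we also have $V\le3(\lambda z_0)^{-3}\int T^2VdT$ there. This region contributes at most $C\mT\langle T^2\rangle/\lambda^2$ to $E(0)$ and to $\|J_0\|_*$.

The collar contributes $\tau\ell\lambda\int V(\lambda z)I(z)\,dz$ to $J_0(\alpha)$, where $I(z)$ is the integral of $Y^*\alpha\wedge e^\mF$ over the level set. We have
\begin{equation}
|I(z)-\bar J_0(\alpha)/\mT|\le C(|z|+\zeta)\|\alpha\|_{C^1}\ .
\end{equation}
With weight $V(\lambda z)$, the mean of $|z|$ is at most $\varepsilon$, and the fraction of the weight at $|z|>z_0$ is at most $C\varepsilon^2$. This proves (\ref{steep}).

In particular, the flow from $(Y_0,\mF_0,\lambda T_0)$ obeys (\ref{main1}) and (\ref{main2}) with $\Delta=C\varepsilon=O(1/\lambda)$, for large $\lambda$ and as long as it is smooth. No symmetry of the data is required. The rate in (\ref{main1}) cannot be improved, because in the collar we also have $|j|-\ell\lambda|j_1|\ge c/(\ell\lambda)$.

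\medskip
Next we take $\lambda=1$ and let $\ell\to0$ with the data fixed. There is now no kink at $t=0$, and $W(0)/\mT$ diverges like $1/\ell$.

\medskip\noindent{\bf Formation of the kink.} {\it Let $V=e^{-T^2/2}$. For small $\ell$ there are times $t_\ell\le2\ell^2\log(1/\ell)$ such that the flow from $(Y_0,\mF_0,T_0)$ is smooth on $[0,t_\ell]$. Every smooth continuation with $\mD/\mT\to0$, and in particular the flow itself while it is smooth, satisfies}
\begin{equation}\label{form}
\sup_{t_\ell\le t\le t_*}\frac{\|J_t-\bar J_t\|_*+|W(t)-\bar W(t)|}{\mT}\to0\qquad(\ell\to0)\ .
\end{equation}

The potential enters (\ref{grad}) only through the term $\ell^{-2}y\,\partial_y$. We remove it by writing
\begin{equation}\label{u}
T=e^{t/\ell^2}u\ ,\qquad q(t)=\ell e^{t/\ell^2}\ ,\qquad G=Y^*g+q^2du^2\ .
\end{equation}
The flow of $(Y,\mF,u)$ then depends on $\ell$ only through $q(t)$.

We fix the gauge by DeTurck's method, as in \cite{KY}. Let $\tn$ be the connection of $Y_0^*g$. We add to (\ref{grad}) the variation $w_\xi$, where $\xi$ is the $\gamma$-trace of $\nabla-\tn$. We put $\mA=\ell^2(A-A|_{t=0})$ and choose $\ell^2A_t=\gamma^{ij}\tn_i\mA_j$. With $U=(Y,u)$, and $Y$ written in exponential coordinates about $Y_0$, the flow becomes
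\begin{eqnarray}\label{sys}
\partial_tU&=&\gamma^{ij}\tn_i\tn_jU+R_1\ ,\nonumber\\
\partial_t\mA&=&\gamma^{ij}\tn_i\tn_j\mA+K_1\cdot\tn^2U+K_2\cdot\tn\mA\cdot\tn^2\mA+R_2\ .
\end{eqnarray}
The coefficients $\gamma$, $K_i$, $R_i$ are smooth functions of position, of the fields and their first derivatives, and of $q$.

Fix $q_1$ and let $0\le q\le q_1$. At the initial data the principal symbol is block triangular. Its diagonal is $\gamma^{ij}k_ik_j\ge c|k|^2$, because $Y_0$ is an immersion. After $U$ is multiplied by a large constant the symbol is positive definite, uniformly in $q$, on a $C^1$ neighbourhood of the data.

We use the local existence theorem for strongly parabolic quasilinear systems \cite[ch.~15]{Taylor}. It gives a smooth solution on an interval $[0,t_0]$, whose squared distance from the data in any fixed Sobolev norm is at most $Ct$. Here $t_0$ and $C$ depend only on the data, on the ellipticity constant and on bounds for the coefficients and their derivatives in position and in the fields. No time derivative of a coefficient enters the energy estimates. So $t_0$ and $C$ depend on $q_1$ but not on $\ell$. The same argument without $u$ shows that the stable flow exists for a short time.

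The function $q(t)$ reaches $q_1$ at the time $\ell^2\log(q_1/\ell)$, which tends to zero with $\ell$. At that time the configuration is a steep profile, with
\begin{equation}
\lambda=q_1/\ell\ ,\qquad \varepsilon^2=(1+\ell^2)/q_1^2\ ,\qquad \zeta\to0\ .
\end{equation}
Now let $q_1\le1/\ell$ tend to infinity so slowly that $\zeta$ still tends to zero, and call the corresponding time $t_\ell$. By (\ref{steep}), the stability estimate applies with the clock restarted at $t_\ell$ and with $\Delta\to0$. The shift by $t_\ell$ changes $\bar J_t$ and $\bar W$ by $O(\mT t_\ell)$. This proves (\ref{form}). By (\ref{main1}) and (\ref{coer}), the energy also concentrates on $\Gamma_t$.

\section{Condensation beyond singularities}\label{eighth}

The unstable flow could become singular before $t_*$, for instance far from the kink, where $V$ is very small. We show in two ways that the conclusions survive.

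First we construct, {\it for all data and all fields, a regularized flow that exists for all time and obeys the same estimates}. We move the brane by ambient vector fields of Sobolev class, a device borrowed from \cite{DGM}.

Let $\mH$ be the Hilbert space of generalized vector fields on $\hat M$ that are the sum of a $y$-independent field of class $L^2_s(M)$ and a field of class $L^2_s(\hat M)$. We take the Sobolev index $s$ so large that $\mH$ embeds in the bounded $C^4$ fields. For $\nu>0$, let the velocity $\bV\in\mH$ minimize
\begin{equation}
\delta W(w)+\tfrac12\|w\|^2+\tfrac12\nu\mT\|w\|_\mH^2\ .
\end{equation}
The minimizer is unique, and it is characterized by
\begin{equation}\label{EL}
(\bV+\bG,w)=-\nu\mT(\bV,w)_\mH\qquad\mbox{for all }w\in\mH\ .
\end{equation}
By (\ref{dW}) it depends in a locally Lipschitz way on $(X,\mF)\in C^2\times C^1$. The regularized flow is therefore an ordinary differential equation in that space, and this regularity suffices for section (\ref{sixth}).

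Taking $w=\bV$ in (\ref{EL}) gives $\dot W=-\|\bV\|^2-\nu\mT\|\bV\|_\mH^2$. So $\int\|\bV\|_{C^4}dt$ is finite on bounded intervals. By Gronwall's lemma $X$ remains a $C^2$ immersion and $\mF$ remains bounded in $C^1$, and the solution is global. Taking $w=\bV-\bB$ gives
\begin{equation}
(\bV+\bG,\bU)\le\tfrac14\nu\mT\|\bB\|_\mH^2\le C\nu\mT\ .
\end{equation}
We insert this in (\ref{key}) and use the monotonicity of $W$ in place of (\ref{Wb}). All the conclusions of sections (\ref{sixth}) and (\ref{seventh}), except the one on $S_E$, then hold on the whole interval with $\mD$ replaced by $C\nu\mT$. In (\ref{form}) the regularized flow is started at $t_\ell$, and $\nu\to0$.

By the last paragraph of section (\ref{sixth}), the regularized flow converges to the exact one as $\nu\to0$, in relative energy and as a current, for as long as the exact flow is smooth and embedded in $\hat M$.

Second, consider a space-filling brane with $Y=\mathrm{id}$, $b=0$ and $\mF=0$. Then (\ref{grad}) reduces to
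\begin{equation}\label{scalar}
\partial_tT=\gamma^{ij}\nabla^g_i\nabla^g_jT-\nabla\Phi\cdot\nabla T-\frac{V'}{\ell^2V}\ ,\qquad \gamma=(g+\ell^2dT^2)^{-1}\ .
\end{equation}
Suppose that $(\log V)''$ is bounded, as it is for the Gaussian and for $1/\cosh T$. We differentiate (\ref{scalar}) and use $0\le\gamma\le g^{-1}$ in the curvature term. At a spatial maximum of $|\nabla T|^2$ this gives $\partial_t|\nabla T|^2\le C_{\ell,V}|\nabla T|^2$. So $T$ is bounded in $C^1$ on finite intervals.

A solution of a scalar quasilinear parabolic equation can be continued as long as such a bound holds \cite{LSU}. In this sector, therefore, {\it the exact flow is global, and our results hold for it on all of $[0,t_*]$}.

On a flat torus with constant dilaton and Gaussian potential, we can also pass the singularities of the stable brane. In the variable (\ref{u}), equation (\ref{scalar}) reads
\begin{equation}
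\partial_tu=\left(\delta^{ij}-\frac{\partial_iu\,\partial_ju}{q(t)^{-2}+|\nabla u|^2}\right)\partial_i\partial_ju\ .
\end{equation}
This is the regularization of level set mean curvature flow used by Evans and Spruck \cite{ES}, with parameter $1/q(t)$.

The maximum principle gives $|\nabla u|\le\max|\nabla T_0|$. Quadratic barriers then give $|u(t+t')-u(t)|\le C\sqrt{t'}$, uniformly in $\ell$. As $\ell\to0$ we have $q\to\infty$ locally uniformly in $t>0$. As in \cite{ES}, every limit of $u$ is then a viscosity solution of the level set equation with data $T_0$. That solution $u_\infty$ is unique \cite{ES,Giga}, so $u\to u_\infty$ locally uniformly.

The energy density divided by $\mT$ is at most $C\ell^{-1}(1+q)\exp(-q^2u^2/2\ell^2)$. It tends to zero wherever $u_\infty\neq0$. Thus {\it at every $t>0$ the energy density vanishes in the limit away from the level set flow of $\Gamma$}.

\section{Conclusion}\label{ninth}

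We have turned the descent relation of \cite{K2} into a statement about the dynamics. In a general NS-NS background the kink is an exact truncation of the unstable theory. Imaginary time trajectories that start near it follow the stable brane, uniformly in $\alpha'$ and in the tachyon potential. The uniformity comes from the fact that $V(T)dT$ is closed, so that $V$ drops out of the equations for the calibration. For a Gaussian potential the kink forms by itself on the zero set of the tachyon.

Several questions remain. We have not shown stability in real time for the theory without the lapse constraint. Formation has been proved only for the Gaussian potential, and without a rate. Outside the space-filling sector we have not shown that the exact flow stays smooth up to $t_*$, and there the unconditional statements refer to the regularized flow. Finally, the analysis is classical and abelian, and the Ramond-Ramond fields enter only as probes.

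\end{document}
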